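\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The growth of stick numbers of torus knots and twist families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{knot, stick number, torus knot, HOMFLY polynomial}
\subjclass[2020]{57K10 57K14}

\begin{abstract}
The stick number of the torus knot $T_{p,q}$, $2\le p<q$, was found by Jin
for $q<2p$ and by Johnson, Mills and Trapp for $2p<q<3p$. For large $q$ the
known lower bounds have order $\sqrt{pq}$. We prove that every torus knot
satisfies $\frac23(p+q+2)\le s(T_{p,q})<\frac23q+4p$. We also show that $n$
full twists on $\omega\ge2$ coherently oriented strands of any fixed knot
produce a knot with stick number $\frac23\omega|n|+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

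A {\em stick link} is a union of finitely many disjoint simple closed polygons
in $\mathbb R^3$. Its edges are called {\em sticks}, and it is a {\em stick
knot} if it has one component. The {\em stick number} $s(K)$ of a knot $K$ is
the least number of sticks in a stick knot isotopic to $K$. For coprime integers
$2\le p<q$, the {\em torus knot} $T_{p,q}$ is the closure of the braid
$(\sigma_1\cdots\sigma_{p-1})^q$.

Torus knots are the classical test family for the stick number. In 1997, Jin
\cite{J} proved that $s(T_{p,q})\le 2q$, with equality for $q<2p$. The case
$q=p+1$ was also settled in \cite{ABGW}. Johnson, Mills and Trapp \cite{JMT}
showed that $s(T_{p,q})=4p$ for $2p<q<3p$. They introduced a construction of
polygonal cables which for large $q$ is much more economical than Jin's. For
$p=2$ and $p=3$, for instance, it uses about $\frac23q$ sticks.

The lower bounds for large $q$ are far from this. Kuiper's computation of the
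superbridge index \cite{K} gives $4p$. The inequalities of Negami \cite{N} and
Calvo \cite{Ca}, applied to the crossing number $c(T_{p,q})=(p-1)q$, give about
$\sqrt{2(p-1)q}$. Cantarella, Rechnitzer, Schumacher and Shonkwiler \cite{CRSS}
recently explored the gap by computer. Their data suggested that the
construction of \cite{JMT} may be optimal for $p=2$, while about $\frac58q$
sticks may be enough for $p=3$. The difficulty is that a cable can gain twists
from the writhe of its core, and a polygon with $N$ sticks can have writhe of
order $N^2$. This leads to two questions, the second of which was raised by Hass
and Lagarias \cite[Section 3]{HL}.
\begin{enumerate}
\item[Q1.] Does $s(T_{p,q})$ grow linearly in $q$ for every $p$, and if so, at
what rate?
\item[Q2.] How large can the writhe of a diagram of an unknotted polygon with
$N$ sticks be?
\end{enumerate}

Our main theorem answers the first question, uniformly in $p$.

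\begin{theorem}\label{thm:main}
For all coprime integers $2\le p<q$,
\[ \frac23\,(p+q+2)\;\le\; s(T_{p,q})\;<\;\frac23\,q+4p . \]
\end{theorem}

Thus $s(T_{p,q})-\frac23q$ always has order $p$, although we do not determine
its exact value. For fixed $p$, the ratio $s(T_{p,q})/c(T_{p,q})$ tends to
$\frac{2}{3(p-1)}$ as $q\to\infty$. In particular the rate $\frac58$ seen for
$p=3$ does not persist. The new part of the theorem is the lower bound. The
upper bound comes from the supercoiling idea of \cite{JMT,IT}, and we include a
proof. Along the way we find that the answer to Q2 is exactly $N-3$.

The constant $\frac23$ is not special to torus knots. Let $U$ be an unknotted
circle disjoint from a knot $K$, and let $K_n$ be the result of giving $n$ full
twists to the strands of $K$ which pass through a disk bounded by $U$. The
{\em winding number} of this {\em twist family} is
$\omega=|\mathrm{lk}(K,U)|$. Its {\em wrapping number} $\eta$ is the least
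number of points in which such a disk meets $K$. Baker and Motegi \cite{BM}
studied the growth of crossing numbers in twist families. For stick numbers we
have the following.

\begin{theorem}\label{thm:twist}
For every twist family with $\omega\ge2$ there is a constant $C$ such that
\[ \frac23\,\omega|n|-C\;\le\;s(K_n)\;\le\;\frac23\,\eta|n|+C
\qquad\text{for all } n\in\mathbb Z. \]
\end{theorem}

When the strands are coherently oriented we have $\omega=\eta$, so $s(K_n)$ is
determined up to a bounded error. For example, for any fixed knot $J$ and any
fixed $p\ge2$, the $(p,q)$-cable of $J$ has stick number $\frac23|q|+O(1)$.

We obtain both lower bounds by relating $s(K)$ to two HOMFLY polynomials, that
of $K$ and that of a pair of oppositely oriented parallel copies of $K$.

\section{Proof of main theorem}\label{sec:main}

We begin with the polynomials. All links are oriented. The {\em framed HOMFLY
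polynomial} $H(L)\in\mathbb Z[a^{\pm1},z^{\pm1}]$ is the invariant of framed
links which, on diagrams with the blackboard framing, obeys these rules:
\begin{enumerate}
\item[(i)] $H(L_+)-H(L_-)=zH(L_0)$, and $H(\emptyset)=1$;
\item[(ii)] a positive curl multiplies $H$ by $a$, and a disjoint circle
multiplies it by $(a-a^{-1})/z$.
\end{enumerate}
Let $H_j(L)\in\mathbb Z[a^{\pm1}]$ be the coefficient of $z^j$. Its {\em
degree} is the largest exponent of $a$ in it, with $\deg0=-\infty$. We use three
standard properties. If $L$ has $\mu$ components, then $H_j(L)=0$ for $j<-\mu$.
If $K$ is a knot, then $H_{-1}(K)\ne0$. Taking the mirror image replaces $(a,z)$
by $(a^{-1},-z)$.

The {\em reverse parallel} $K^{(2)}$ of a framed knot $K$ consists of $K$ and
its oppositely oriented push-off along the framing, each framed like $K$. Put
\[ R(K)=H(K^{(2)})-1 . \]
This polynomial goes back to Rudolph \cite{Ru}, and Morton and Beltrami
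\cite{MB} used it to estimate the arc index.

To compute, we write $z=t-t^{-1}$ and $\{h\}=t^h-t^{-h}$. For $a=t^\ell$, the
polynomial $H$ is the Reshetikhin--Turaev invariant \cite{RT} associated with
the standard module $V$ of $U_t(\mathfrak{gl}_\ell)$. Likewise $H(K^{(2)})$ is
the invariant of $K$ colored by $V\otimes V^*$. The irreducible module $V_\nu$
of highest weight $\nu$ has twist eigenvalue and quantum dimension
\[ \theta_\nu=t^{\sum_i\nu_i(\nu_i+\ell+1-2i)},\qquad
D(\nu)=\prod_{i<j}\frac{\{\nu_i-\nu_j+j-i\}}{\{j-i\}} . \]
We use these formulas for all $\nu\in\mathbb Z^\ell$. The two summands of
$V\otimes V^*$ are the trivial and the adjoint module, with twist eigenvalues
$1$ and $a^2$. Hence raising the framing of $K$ by one multiplies $H(K)$ by $a$
and $R(K)$ by $a^2$.

We need the formula of Rosso and Jones \cite{RJ}, written as a sum over weights
by means of Weyl's character formula, as in \cite{M2}. A two-variable version
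can be found in \cite[Section 4]{CZ}.

\begin{theorem}[Rosso and Jones]\label{thm:RJ}
Give $T_{p,q}$ the framing $pq$ and color it by a finite-dimensional module
$W$. Its invariant is $\sum_\nu\theta_{p\nu}^{\,q/p}D(p\nu)$, where $\nu$ runs
over the weights of $W$ with multiplicity.
\end{theorem}

From this we extract two terms. The first can also be read from Jones's formula
in \cite{Jo}.

\begin{theorem}\label{thm:terms}
Let $K=T_{p,q}$ have the framing $pq$. Then $a^{p+q}z^{-1}$ has a nonzero
coefficient in $H(K)$, and $a^0z^0$ has coefficient $p-1$ in $R(K)$.
\end{theorem}

\begin{proof}
Take $\ell\ge2p$. We shall express both invariants as Laurent polynomials in
$a=t^\ell$ with coefficients in $\mathbb Q(t)$ independent of $\ell$. Since the
expressions hold for infinitely many $\ell$, they hold identically in $a$.

The weights of $V$ are the standard basis vectors $e_1,\dots,e_\ell$. Put
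\[ A_i=D(pe_i)=\prod_{k\ne i}\frac{\{k-i+p\}}{\{k-i\}} . \]
This vanishes for $i>p$, and for $i\le p$ it equals
\begin{equation}\label{eq:A}
A_i=(-1)^{i-1}\prod_{h=1}^{i-1}\frac{\{p-h\}}{\{h\}}\;
\prod_{h=1}^{p}\frac{\{\ell-i+h\}}{\{h\}} .
\end{equation}
Note that $\{\ell+h\}=at^h-a^{-1}t^{-h}$. Theorem \ref{thm:RJ} gives
$H(K)=a^q\sum_{i=1}^pt^{q(p+1-2i)}A_i$. By the quantum binomial theorem, the
coefficient of $a^{p+q}$ is
\[ \frac{1}{\{1\}\cdots\{p\}}\sum_{i=1}^p(-1)^{i-1}t^{(q+p/2)(p+1-2i)}
\prod_{h=1}^{i-1}\frac{\{p-h\}}{\{h\}}
=\frac{\{q+1\}\cdots\{q+p-1\}}{\{1\}\cdots\{p\}} . \]
It has a simple pole at $t=1$, so as a Laurent polynomial in $z$ it contains
$z^{-1}$.

The module $V\otimes V^*$ has the weight $0$ with multiplicity $\ell$, and the
weights $e_i-e_j$ for $i\ne j$. The zero weights contribute $\ell$ to
$H(K^{(2)})$. With $g=j-i$, the weight $e_i-e_j$ contributes
\[ t^{2q(p+g)}\,\frac{\{g+2p\}}{\{g\}}
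\prod_{k\ne i,j}\frac{\{k-i+p\}\{j-k+p\}}{\{k-i\}\{j-k\}} . \]
For each of the $\ell-p$ pairs with $g=-p$ this is $-1$. For the other pairs it
is
\begin{equation}\label{eq:pair}
t^{2q(p+g)}\,A_iA_{j'}\,\frac{\{g\}\{g+2p\}}{\{g+p\}^2},
\qquad\text{where } j'=\ell+1-j,
\end{equation}
which vanishes unless $i,j'\le p$. In that case $g=\ell+1-i-j'$, and
\eqref{eq:A} shows that $\{g+p\}$ is one of the factors of $A_i$ and also of
$A_{j'}$. So \eqref{eq:pair} is the product of $a^{2q}$, an element of
$\mathbb Q(t)$, and $2p$ factors of the form $at^h-a^{-1}t^{-h}$. All its
exponents of $a$ are at least $2(q-p)>0$. The coefficient of $a^0$ in
$H(K^{(2)})$ is therefore $\ell-(\ell-p)=p$.
\end{proof}

The lower bound of Theorem \ref{thm:main} is now the case $i=p+q$, $k=j=0$ of
the next theorem.

\begin{theorem}\label{thm:lower}
Let $K$ be a framed knot whose knot type can be made from $N\ge4$ sticks. If
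$a^iz^{-1}$ occurs in $H(K)$ and $a^kz^j$ occurs in $R(K)$, then
\[ i-\frac k2-j+2\;\le\;\frac32\,N . \]
\end{theorem}

To prove it we sort the sticks of a link into two types. Let $e=(0,0,1)$ and
write $[b,c]=\det(b,c,e)$. All projections are to the $xy$-plane. We denote a
stick and its vector by the same letter. A collection of closed polygons, not
necessarily embedded, is {\em regular} if $[b,c]\ne0$ for all consecutive sticks
$b,c$. A regular stick link is disjoint from its small translates in the
direction $e$, and we always frame it by these translates. This {\em vertical
framing} is preserved by deformations through regular stick links. It is the
blackboard framing whenever the projection is a diagram. If sticks $b$ and $d$
cross in the diagram, and $P_b,P_d$ are any points on them, then the sign of the
crossing is
\begin{equation}\label{eq:sign}
\sgn\det(b,d,P_b-P_d).
\end{equation}

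Let $b^\perp$ be the unit vector in the direction $e\times b$. If $[b,x]\ne0$,
write $x=\alpha b+\beta b^\perp+\gamma e$ and put $\lambda_b(x)=\gamma/\beta$.
This is the slope, measured across $b$, of the plane spanned by $b$ and $x$.
Expanding in the basis $b,b^\perp,e$ gives
\begin{equation}\label{eq:slope}
\sgn\bigl(\lambda_b(y)-\lambda_b(x)\bigr)
=\sgn\bigl(\det(x,b,y)\,[x,b]\,[b,y]\bigr).
\end{equation}
A stick $b$ with predecessor $x$ and successor $y$ is {\em rising} if
$\lambda_b(x)\le\lambda_b(y)$. Let $r(L)$ be the number of rising sticks of a
regular collection $L$. All three sticks of a triangle are rising. By
\eqref{eq:slope}, reversing the orientation of a component does not change $r$.
Since not being rising is an open condition, a sufficiently small perturbation
never increases $r$.

The following estimate resembles the Morton--Franks--Williams inequality
\cite{FW,M1}, with sticks in the place of Seifert circles.

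\begin{theorem}\label{thm:degree}
If $L$ is a regular stick link with $N$ sticks, then for every $j$,
\[ \deg H_j(L)\;\le\;\frac{N+r(L)}2+2j . \]
\end{theorem}

\begin{proof}
In a counterexample $(L,j)$ we have $H_j(L)\neq0$. Since $L$ has at most $N/3$
components, $j\ge-N/3$, that is, $N\le3(N+2j)$. Hence, if there are
counterexamples, we can choose one for which $N+2j$ is least and, subject to
this, $N$ is greatest. After a small perturbation, which leaves it a
counterexample, the coordinates of the vertices of $L$ are algebraically
independent. Put $r=r(L)$ and $B=(N+r)/2+2j$, so that $\deg H_j(L)>B$.

\medskip
\noindent{\em Step 1: the lengths of the sticks may be changed.}
Choose a narrow open convex cone around the vector of each stick of $L$. Let
$\mathcal U\subset\mathbb R^{3N}$ be the set of all positions of the vertices
for which every stick lies in its cone. It is open and convex. In a component of
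$L$ other than a triangle, any three consecutive sticks are linearly
independent. So, by \eqref{eq:slope}, we can take the cones so narrow that every
member of $\mathcal U$ is regular and has exactly $r$ rising sticks. We claim
that
\begin{equation}\label{eq:claim}
\deg H_j(L_1)>B\quad\text{for every embedded } L_1\in\mathcal U .
\end{equation}

Join $L$ to $L_1$ by a path in $\mathcal U$ in general position. The framed link
type changes at finitely many moments. At each of them two non-adjacent sticks,
whose projections are not parallel, pass through each other at an interior point
of both. Cut the two sticks at this point, reconnect the four pieces according
to the orientation, and pull the two new vertices slightly apart. We get a
regular stick link $L_0$ with $N+2$ sticks, and by the skein relation $H_j$
changes at this moment by $\pm H_{j-1}(L_0)$.

Before the new vertices are pulled apart, each stick which was not cut keeps its
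type. Let $b$ be a stick which was cut, with predecessor $x$ and successor $y$,
and let $f$ be the stick which it meets. If both halves of $b$ are rising, then
$\lambda_b(x)\le\lambda_b(f)\le\lambda_b(y)$, and so $b$ was rising. Thus each
of the two cuts adds at most one rising stick, and $r(L_0)\le r+2$. Now
$(N+2)+2(j-1)=N+2j$, and $L_0$ has more sticks than $L$. Hence $(L_0,j-1)$ is
not a counterexample, which means that
\[ \deg H_{j-1}(L_0)\le\frac{(N+2)+(r+2)}2+2(j-1)=B . \]
So the terms of $H_j$ of degree greater than $B$ are constant along the path.
This proves \eqref{eq:claim}.

\medskip
\noindent{\em Step 2: no component has five or more sticks.}
Suppose that some component does, and let $v_1,\dots,v_4$ be four of its sticks.
By algebraic independence, the coefficients of the linear relation
$\sum\gamma_iv_i=0$ are distinct. Scale the relation so that its largest
coefficient is $1$, and replace each $v_i$ by $(1-\gamma_i)v_i$. The component
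remains closed, exactly one stick $c$ disappears, and all other sticks keep
their directions. Let $b$ and $d$ be the predecessor and the successor of $c$.
Since $[b,d]\ne0$, the resulting collection is regular. Perturb it slightly to a
regular stick link $L'$ in general position with respect to the projection.

Let $\tau,x,y,u\in\{\pm1\}$ be the signs of $\det(b,c,d)$, $[b,c]$, $[c,d]$ and
$[b,d]$, respectively. Replace the vertex $P$ of $L'$ between $b$ and $d$ by the
two vertices $P$ and $P+\varepsilon c$. For small $\varepsilon>0$ this gives an
embedded $L_1\in\mathcal U$. Near $P$, the projections of $b$ and $d$ cross
exactly when a positive combination of $b,c,d$ is vertical, that is, when
$x=y=-u$. They then form a curl, whose sign is $\tau$ by \eqref{eq:sign}.
Therefore
\begin{equation}\label{eq:curl}
H(L_1)=a^\kappa H(L'),\qquad
\kappa=\begin{cases}\tau&\text{if } x=y=-u,\\ 0&\text{otherwise.}\end{cases}
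\end{equation}

Next we compare $r(L')$ with $r$, using \eqref{eq:slope}. The deleted stick $c$
was rising exactly when $\tau xy=1$. The stick $b$ can become rising only if
$\lambda_b(d)>\lambda_b(c)$, that is, $\tau xu=1$. The stick $d$ can become
rising only if $\lambda_d(b)<\lambda_d(c)$, that is, $\tau uy=1$. No other stick
can become rising. Hence
\[ r(L')-r\;\le\;\frac{1+\tau(xu+uy-xy)}2 . \]
The number $xu+uy-xy$ equals $-3$ if $x=y=-u$, and $1$ otherwise. So the right
side is $-1$ if $\kappa=1$, is $2$ if $\kappa=-1$, and is at most $1$ if
$\kappa=0$. In every case $r(L')\le r+1-2\kappa$. The link $L'$ has $N-1$
sticks, so $(L',j)$ is not a counterexample. By \eqref{eq:curl},
\[ \deg H_j(L_1)\le\kappa+\frac{(N-1)+(r+1-2\kappa)}2+2j=B , \]
contrary to \eqref{eq:claim}.

\medskip
\noindent{\em Step 3: triangles and quadrilaterals.}
Every component $Q$ of $L$ now has $N_Q=3$ or $4$ sticks. Let $w_Q$ be its
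writhe. We check that
\begin{equation}\label{eq:base}
w_Q+1\le\frac{N_Q+r(Q)}2-2 .
\end{equation}
For a triangle both sides are $1$. The four sticks of a quadrilateral have sum
zero, so the determinants of three consecutive sticks alternate in sign. If the
projection is a simple quadrilateral, then $w_Q=0$ and at least three of the four
corners turn the same way. In this case \eqref{eq:slope} gives $r(Q)=2$.
Otherwise the projection has one crossing and the turns are left, left, right,
right. The four signs in \eqref{eq:slope} are then equal, and by \eqref{eq:sign}
they equal the sign of the crossing. So $(w_Q,r(Q))$ is $(1,4)$ or $(-1,0)$.
This proves \eqref{eq:base}.

Translate the $\mu$ components of $L$ until their projections are disjoint. The
resulting $L_1\in\mathcal U$ has
$H(L_1)=a^{\sum w_Q}(a-a^{-1})^\mu z^{-\mu}$. By \eqref{eq:claim} we must have
$j=-\mu$. But then the sum of the inequalities \eqref{eq:base} says that
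$\deg H_j(L_1)\le B$, a contradiction.
\end{proof}

This already answers Q2. Suppose that a diagram of an unknotted polygon with $N$
sticks has writhe $w$. After a perturbation the polygon is regular, and
$H_{-1}=a^w(a-a^{-1})$. Theorem \ref{thm:degree} gives $w+1\le N-2$, and
together with the mirror image we get $|w|\le N-3$. Conversely, let $b,d$ be
consecutive sticks of a polygon in general position. Insert between them a short
stick in the direction $c=-b-d\pm e$, with the sign chosen so that
$\det(b,c,d)>0$. As in Step 2, this adds a positive curl. Starting from a
triangle, we obtain for each $M\ge3$ a regular unknotted polygon $C_M$ with $M$
sticks and writhe $M-3$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Represent $K$ by a regular stick knot with $N$ sticks, no three consecutive ones
coplanar, and put $r=r(K)$. A change of framing alters neither $i-k/2$ nor $j$,
so we may use the vertical framing. Theorem \ref{thm:degree} gives
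\begin{equation}\label{eq:first}
i\le\frac{N+r}2-2 .
\end{equation}
The union of $K$ and a small vertical translate of $K$, oppositely oriented, is
a regular stick link representing $K^{(2)}$. Its reflection in the $xy$-plane
has $2N$ sticks, and by \eqref{eq:slope} exactly $2(N-r)$ of them are rising. If
$(k,j)\ne(0,0)$, then $a^{-k}z^j$ occurs in the polynomial of this reflection.
Theorem \ref{thm:degree} then gives
\begin{equation}\label{eq:second}
-k\le 2N-r+2j ,
\end{equation}
and this is trivially true for $(k,j)=(0,0)$ as well. Add half of
\eqref{eq:second} to \eqref{eq:first}.
\end{proof}

It remains to prove the upper bound in Theorem \ref{thm:main}. A {\em positive
permutation braid} is a positive braid in which any two strands cross at most
once. There is exactly one for each permutation. The half twist $\Delta$ is an
example.

\begin{theorem}\label{thm:upper}
Let $M\ge4$ be even, and let $\beta_1,\dots,\beta_M$ be positive permutation
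braids on $p$ strands. Then the closure of $\Delta^{2(M-3)}\beta_1\cdots\beta_M$
can be made from $pM$ sticks.
\end{theorem}

\begin{proof}
Let $P_i$, $i\in\mathbb Z/M$, be the vertices of $C_M$, and let
$v_i=P_{i+1}-P_i$. Let $w_i$ be the horizontal vector with $[v_i,w_i]=1$ and
$[v_{i-1},w_i]=2$, and put $u_i=(-1)^i(w_i+he)$. Then
$\det(v_i,u_i,u_{i+1})=h+O(1)$ as $h\to\infty$, and we fix $h$ so that all these
determinants are positive. Choose a permutation $\pi_i$ of $\{1,\dots,p\}$ for
each $i$. For small $\varepsilon>0$ and $1\le k\le p$, join
\[ P_i+\varepsilon k\,u_i\quad\text{to}\quad
P_{i+1}+\varepsilon\pi_i(k)\,u_{i+1} \]
by a stick.

In the projection, $u_i$ points to the left of both adjacent sticks of $C_M$ for
even $i$, and to the right of both for odd $i$. So the $p$ strands go around
each corner without crossing. Along $v_i$, the strands $k$ and $k'$ cross at
most once, and they do cross exactly when
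$(k-k')(\pi_i(k)-\pi_i(k'))>0$. For these two sticks the determinant in
\eqref{eq:sign} is
\[ \varepsilon^2(k-k')(\pi_i(k)-\pi_i(k'))\det(v_i,u_i,u_{i+1}) . \]
Hence the sticks along $v_i$ are disjoint and all their crossings are positive.
For a suitable $\pi_i$ they form the braid $\beta_i$. We have built the closed
braid $\beta_1\cdots\beta_M$ in a thin neighborhood of $C_M$, relative to the
blackboard framing. As $C_M$ is unknotted and has writhe $M-3$, this is the
required link.
\end{proof}

Put $\sigma=\sigma_1\cdots\sigma_{p-1}$, so that $\sigma^p=\Delta^2$. For
$0\le h\le p$, the braid $\sigma^h$ gives a full twist to $h$ strands and
carries them across the others. Splitting off a half twist of these $h$ strands
writes it as a product of two positive permutation braids. So $\sigma^h$ is a
product of $M$ such braids whenever $0\le h\le pM/2$. By Theorem
\ref{thm:upper},
\[ s(T_{p,q})\le pM\qquad\text{if}\quad p(M-3)\le q\le p\bigl(\tfrac32M-3\bigr). \]
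Take the least even $M\ge4$ for which the right inequality holds. If $M=4$, the
left one holds because $p<q$. If $M\ge6$, it holds because
$q>p(\frac32M-6)\ge p(M-3)$. In both cases $pM<\frac23q+4p$. This finishes the
proof of Theorem \ref{thm:main}.

\section{Proof of the theorem on twist families}\label{sec:twist}

The mirror image of a twist family is a twist family with the same $\omega$ and
$\eta$, and with $n$ replaced by $-n$. So it is enough to prove Theorem
\ref{thm:twist} for large positive $n$.

Regard the complement of $U$ in $S^3$ as a thickened annulus. Its {\em skein}
is the $\mathbb Q(a,t)$-vector space spanned by the framed links in it, modulo
the local relations which define $H$. We need the basis constructed by Hadji and
Morton \cite{HM}. For the twist eigenvalues, see \cite[Sections 3 and 4]{CZ}.

\begin{theorem}[Hadji and Morton]\label{thm:HM}
The skein of the annulus has a basis $Q_{\lambda,\mu}$, indexed by pairs of
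partitions, in which $Q_{\lambda,\mu}$ is a combination of links of total
winding number $|\lambda|-|\mu|$. A full twist multiplies $Q_{\lambda,\mu}$ by
$a^{|\lambda|+|\mu|}t^{\kappa_\lambda+\kappa_\mu}$, where
$\kappa_\lambda=\sum_i\lambda_i(\lambda_i+1-2i)$.
\end{theorem}

Fix a framing of $K$ and let the twisting carry it to $K_n$. Expanding $K$ and
$K^{(2)}$ in this basis gives finite sums
\begin{equation}\label{eq:sums}
H(K_n)=\sum_{g\ge\omega}\sum_h X_{g,h}\,(a^gt^h)^n,\qquad
R(K_n)=Y+\sum_{g\ge1}\sum_h Y_{g,h}\,(a^gt^h)^n ,
\end{equation}
where $X_{g,h}$, $Y_{g,h}$ and $Y$ lie in $\mathbb Q(a,t)$ and do not depend on
$n$.

We claim that $Y\ne0$. Put $a=t^\ell$, with $\ell\ge\omega$ so large that all
these coefficients are defined and that $g\ell+h>0$ for every pair $(g,h)$ in
\eqref{eq:sums}. Cut $K^{(2)}$ along a disk bounded by $U$. The resulting tangle
defines an endomorphism $F$ of a tensor product of copies of $V$ and $V^*$.
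Decompose this product as $\bigoplus_\nu E_\nu\otimes V_\nu$. Then
$F=\bigoplus_\nu F_\nu\otimes\mathrm{id}$, and
\[ R(K_n)=-1+\sum_\nu\tr(F_\nu)\,D(\nu)\,\theta_\nu^{\,n} . \]
For dominant $\nu$, the exponent of $t$ in $\theta_\nu$ is
$\sum_i\nu_i^2+\sum_{i<j}(\nu_i-\nu_j)$, which is positive unless $\nu=0$.
Geometric sequences with distinct ratios are linearly independent, so
$Y|_{a=t^\ell}=\tr(F_0)-1$.

Let $\chi_\nu(x_1,\dots,x_\ell)$ be the character of $V_\nu$. The trace of $F$,
graded by weights, is $\sum_\nu\tr(F_\nu)\chi_\nu$. In the standard weight basis
the entries of $F$ are Laurent polynomials in $t$, and hence so are the
$\tr(F_\nu)$. At $t=1$ the crossings act as transpositions of tensor factors,
and the caps and cups act as the usual pairings and copairings. The two
components of $K^{(2)}$ have winding numbers $\omega$ and $-\omega$, so the
graded trace becomes
\[ (x_1^{\omega}+\dots+x_\ell^{\omega})(x_1^{-\omega}+\dots+x_\ell^{-\omega}) . \]
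The first factor is the alternating sum of the $\omega$ irreducible characters
indexed by the hooks of size $\omega$, and the second factor is its dual. The
trivial character therefore has coefficient $\omega$ in the product. Thus
$\tr(F_0)-1$ takes the value $\omega-1\ne0$ at $t=1$, which proves the claim.

Now expand \eqref{eq:sums} in Laurent series at $a=0$ over $\mathbb Q(t)$. Every
exponent of $a$ in $H(K_n)$ is at least $\omega n-C_1$, for some constant $C_1$.
Since $H_{-1}(K_n)\ne0$, some $a^iz^{-1}$ with $i\ge\omega n-C_1$ occurs in
$H(K_n)$. For large $n$, the term of $R(K_n)$ of lowest order in $a$ is that of
$Y$. So one fixed monomial $a^kz^j$ occurs in $R(K_n)$ for all large $n$.
Theorem \ref{thm:lower}, applied with $N=\max\{s(K_n),4\}$, gives
$s(K_n)\ge\frac23\omega n-C$.

For the upper bound, cut $K$ along a disk which meets it in $\eta$ points. This
gives a tangle $T$ with $\eta$ ends at the top and at the bottom, and $K_n$ is
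the closure of $T\Delta^{2n}$. Let $M\ge4$ be the least even integer with
$n\le\frac32M-4$. Then $M-3\le n$ and $M\le\frac23n+4$. Carry out the
construction of Theorem \ref{thm:upper} on $\eta$ strands, with $2(n-M+3)$ of
the braids $\beta_i$ equal to $\Delta$ and the others trivial. Since
$2(n-M+3)\le M-2$, we can take $\beta_1$ to be trivial. We obtain the closure of
$\Delta^{2n}$ with $\eta M$ sticks.

Use affine coordinates with origin $P_1$ and positively oriented basis
$v_1,\varepsilon u_1,\varepsilon u_2$. The sticks along $v_1$ are then the
segments from $(0,k,0)$ to $(1,0,\eta+1-k)$, $1\le k\le\eta$, and these do not
depend on $n$. They meet the box $[\frac13,\frac23]\times[0,\eta+1]^2$ in a
trivial tangle, and for small $\varepsilon$ no other stick meets the box.
Replace this trivial tangle by a fixed polygonal copy of $T$. The identification
of the box with a product determines $T$ only up to conjugation by a braid. This
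does not affect the closure, because $\Delta^{2n}$ is central. We obtain $K_n$
at the cost of a number of extra sticks which is independent of $n$. Hence
$s(K_n)\le\frac23\eta n+C$, and Theorem \ref{thm:twist} is proved.

\end{document}
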